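\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\vp}{\mathrm{v}_P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title[A short proof of weak quenched limits]{A short proof of the weak quenched limit theorems for transient one-dimensional random walk in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
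Consider a transient random walk on $\Z$ in an i.i.d.\ environment with parameter $\kappa\in(0,2)$. Peterson and Samorodnitsky showed that the quenched law of the rescaled hitting time converges in distribution, as a random probability measure, to the law of a sum of exponential variables with Poisson weights. The known proofs locate the traps of the environment, approximate the time spent in each, and establish a Poisson limit for their sizes. We give a short proof that has none of these steps. An exact identity for the quenched Laplace transform reduces the theorem to a computation at one site, and the only outside estimate required is the Kesten--Goldie tail of a perpetuity. The proof treats all $\kappa\in(0,2)$ together, needs no ellipticity, identifies the Poisson intensity, and extends to the averaged centering.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{environment} is a sequence $\w=(\w_x)_{x\in\Z}\in[0,1]^\Z$, drawn from a probability measure $P$. Given $\w$, the random walk in this environment is the Markov chain $(X_t)_{t\ge0}$ that steps from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. Its law when started at $x$ is the \emph{quenched} law $P_\w^x$, and $P_\w=P^0_\w$. The corresponding expectations are $E_P$, $E_\w^x$ and $E_\w$. We use $\Pv$ and $\Ev$ for auxiliary random variables. Put
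\[
 \rho_x=\frac{1-\w_x}{\w_x},\qquad T_x=\inf\{t\ge0: X_t=x\}.
\]
Our hypotheses are those of \cite{PS}.

\begin{asm}\label{asm1}
Under $P$ the variables $\w_x$, $x\in\Z$, are i.i.d.
\end{asm}
\begin{asm}\label{asm2}
$E_P[\log\rho_0]$ exists and is negative.
\end{asm}
\begin{asm}\label{asm3}
The law of $\log\rho_0$ is non-lattice, and for some $\kappa\in(0,2)$ we have $E_P[\rho_0^\kappa]=1$ and $E_P[\rho_0^\kappa\log\rho_0]<\infty$.
\end{asm}
We allow $P(\rho_0=0)>0$, in which case the non-lattice condition refers to the law given $\rho_0>0$.

Solomon \cite{Sol} proved that the walk tends to $+\infty$, and that for $\kappa>1$ its speed is $\vp=(1-E_P\rho_0)/(1+E_P\rho_0)$. Kesten, Kozlov and Spitzer \cite{KKS} showed that, after averaging over the environment, $T_n$ has $\kappa$-stable fluctuations of order $n^{1/\kappa}$. For a typical fixed environment there is no limit law \cite{PZ,Pet}. Peterson and Samorodnitsky \cite{PS} found that the quenched law converges nonetheless, in distribution with respect to $P$. Closely related results were obtained independently by Dolgopyat and Goldsheid \cite{DG} and by Enriquez, Sabot, Tournier and Zindy \cite{ESTZ}.

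These three proofs all rest on an analysis of traps. In \cite{PS} the environment is cut at ladder locations, the crossing time of each block is coupled with an exponential variable using estimates from \cite{PZ,Pet}, and the dependent mean crossing times are shown to have a Poisson limit. In \cite{ESTZ} the deep valleys of the potential are studied through conditioned walks and renewal estimates, and the shallow ones are shown to contribute little to the fluctuations. In \cite{DG}, under uniform ellipticity, a Poisson limit is proved for the clusters of sites with large mean occupation time. The purpose of this paper is to prove the theorems of \cite{PS} without any decomposition of the environment or of the path.

To state them, let $\M_1$ be the space of probability measures on $\R$ with the topology of weak convergence, and let $\Lra$ denote convergence in distribution. Let $N_{\lambda,\kappa}$ be a Poisson process on $(0,\infty)$ with intensity $\lambda x^{-\kappa-1}$ and points $\xi_1>\xi_2>\cdots$. Let $(\tau_l)$ be i.i.d.\ mean one exponential variables, independent of $N_{\lambda,\kappa}$. We write $\bar H(N_{\lambda,\kappa})$, $H(N_{\lambda,\kappa})$ and $H_\e(N_{\lambda,\kappa})$ for the conditional laws, given $N_{\lambda,\kappa}$, of
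\[
 \sum_l\xi_l(\tau_l-1),\qquad \sum_l\xi_l\tau_l,\qquad \sum_l\xi_l\tau_l\ind{\xi_l>\e},
\]
respectively. The first series converges because $\sum_l\xi_l^2<\infty$ a.s. The second is used only for $\kappa<1$, when $\sum_l\xi_l<\infty$ a.s. Throughout,
\begin{equation}\label{lambda}
 \lambda=2^\kappa\kappa^2K^2\,E_P[\rho_0^\kappa\log\rho_0]\in(0,\infty),
\end{equation}
where $K$ is the constant in Theorem \ref{KG} below.

The main theorem is \cite[Theorem 1.3]{PS}, with the value of $\lambda$ found in \cite{ESTZ}.

\begin{thm}\label{main}
Under Assumptions \ref{asm1}--\ref{asm3}, the random elements
\[
 \bar\mu_{n,\w}=P_\w\left(\frac{T_n-E_\w T_n}{n^{1/\kappa}}\in\cdot\,\right)
\]
of $\M_1$ satisfy $\bar\mu_{n,\w}\Lra\bar H(N_{\lambda,\kappa})$.
\end{thm}

The same method gives the version with deterministic centering, \cite[Theorem 1.6]{PS}.

\begin{thm}\label{mainA}
Under Assumptions \ref{asm1}--\ref{asm3} the following hold.
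\begin{enumerate}
\item If $\kappa<1$, then $P_\w(T_n/n^{1/\kappa}\in\cdot\,)\Lra H(N_{\lambda,\kappa})$.
\item If $\kappa=1$, there is a deterministic sequence $D(n)\sim\lambda\log n$ such that
\[
 P_\w\left(\frac{T_n-nD(n)}{n}\in\cdot\,\right)\Lra\lim_{\e\to0^+}H_\e(N_{\lambda,1})*\delta_{-c(\e)},\qquad c(\e)=\lambda\log(1/\e).
\]
\item If $\kappa>1$, then
\[
 P_\w\left(\frac{T_n-n/\vp}{n^{1/\kappa}}\in\cdot\,\right)\Lra\lim_{\e\to0^+}H_\e(N_{\lambda,\kappa})*\delta_{-c(\e)},\qquad c(\e)=\frac{\lambda\e^{1-\kappa}}{\kappa-1}.
\]
\end{enumerate}
The limits in $\e$ exist almost surely in $\M_1$.
\end{thm}

The idea is to compute the moments of the reciprocal of the Laplace transform of $\bar\mu_{n,\w}$. This reciprocal is a product of $n$ stationary factors in $(0,1]$, which are strongly dependent. We multiply the partial products by an explicit boundary factor. The new sequence changes from one site to the next by an amount in which the environment on the right enters only through one independent variable with a Pareto tail. Integrating out that variable shows that the mean of the product approximately solves $z'=cz$, and $e^c$ turns out to be the Laplace functional of a Poisson process.

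Section \ref{sec:bg} recalls the two facts about the model that we use. Section \ref{sec:gm} contains two general lemmas, and Section \ref{sec:cross} the identity behind the proof. Theorem \ref{main} is proved in Section \ref{sec:q} and Theorem \ref{mainA} in Section \ref{sec:a}. The letter $C$ denotes a finite constant whose value may vary. It never depends on $n$, $\w$ or $x$.

\begin{rem}
Several ingredients have earlier sources. The recursion \eqref{riccati} is classical; see for example \cite{CGZ}. Lemma \ref{prod} is a form of the perturbed test function method \cite{Kus}. Our boundary factor amounts to replacing a hitting time by a total occupation time (Remark \ref{meaning}), which is the point of view of \cite{DG}. Stable limits for sums along an \emph{affine} recursion were obtained with the help of the dual perpetuity by Guivarc'h and Le Page \cite{GL}, and by a telescoping argument in \cite{BJMW}, where Goldie's constant $\eta$ of \eqref{tail} also appears. The contribution here is to observe that the nonlinear recursion \eqref{riccati} telescopes exactly against the same perpetuity (Lemma \ref{ident}), and that this suffices to determine the whole weak quenched limit.
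\end{rem}

\begin{rem}
Our proof also gives Theorem \ref{main} in the Wasserstein metric $W^1$, as in \cite{ESTZ}; see Remark \ref{wass}. Unlike the earlier proofs, it does not say which parts of a given environment produce the weights $\xi_l$. We have nothing to add to the inversion argument of \cite[Section 8]{PS}, which passes from the hitting times to the position of the walk.
\end{rem}

\section{Background}\label{sec:bg}

Let $\vartheta$ be the shift, $(\vartheta\w)_x=\w_{x+1}$, and let $\F_k=\sigma(\w_x:x\le k)$. The series
\[
 W_k=\sum_{j\le k}\rho_j\cdots\rho_k,\qquad R_k=\sum_{j\ge k}\rho_k\cdots\rho_j
\]
converge a.s.\ by Assumption \ref{asm2}. We abbreviate $W=W_{-1}$ and $R=R_0$. These two variables have the same law, $W$ is $\F_{-1}$-measurable, and $R$ is independent of $\F_{-1}$. Since $W_0=\rho_0(1+W)$ and $R=\rho_0(1+R_1)$,
\begin{equation}\label{WR}
 W_0(1+R_1)=(1+W)R.
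\end{equation}

The first fact we need is the standard formula (see \cite{Sol,Zei})
\begin{equation}\label{mean}
 E_\w^kT_{k+1}=1+2W_k.
\end{equation}
The second is the classical tail asymptotic for the perpetuity $R$, namely \cite[Theorem 4.1]{Gol} applied to the equation $R_0=\rho_0+\rho_0R_1$.

\begin{thm}[Kesten \cite{Kes}, Goldie \cite{Gol}]\label{KG}
Under Assumptions \ref{asm1}--\ref{asm3}, $P(R>x)\sim Kx^{-\kappa}$ as $x\to\infty$, where $0<K<\infty$ and
\begin{equation}\label{tail}
 K=\frac{\eta}{\kappa E_P[\rho_0^\kappa\log\rho_0]},\qquad \eta=E_P[(1+R)^\kappa-R^\kappa].
\end{equation}
\end{thm}

Set
\[
 \alpha_n=2n^{-1/\kappa},\qquad \nu(dx)=2^\kappa\kappa Kx^{-\kappa-1}\,dx\quad\text{on }(0,\infty).
\]
By \eqref{lambda} and \eqref{tail}, the intensity measure of $N_{\lambda,\kappa}$ is $\eta\nu$. We fix an exponent $\gamma$ with
\[
 \kappa/2<\gamma<\min(\kappa,1).
\]
Then $E_P[(1+W)^\gamma]<\infty$, and the function $\min(1,x)^{1+\gamma}$ is $\nu$-integrable. Theorem \ref{KG} will be applied in the following form.

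\begin{lem}\label{dct}
Let $g_n(x)=g_n(\w,x)$, $x\ge0$, be complex functions, jointly measurable with respect to $\F_{-1}$ and the Borel sets. Suppose that, almost surely,
\begin{enumerate}
\item[(a)] $g_n(x_n)\to g(x)$ whenever $x_n\to x\in(0,\infty)\setminus\{1\}$;
\item[(b)] $|g_n(x)|\le C(1+W)^\gamma\varphi(x+\alpha_n)$, where $\varphi$ is deterministic, nondecreasing and $\nu$-integrable.
\end{enumerate}
Then $nE_P[g_n(\alpha_nR)\mid\F_{-1}]\to\int g\,d\nu$ in $L^1(P)$.
\end{lem}

\begin{proof}
Let $q(u)=\inf\{x\ge0:P(R>x)\le u\}$ for $0<u<1$. Since $R$ is independent of $\F_{-1}$ and is distributed as $q$ of a uniform variable,
\[
 nE_P[g_n(\alpha_nR)\mid\F_{-1}]=\int_0^n g_n\bigl(\alpha_nq(t/n)\bigr)\,dt.
\]
By Theorem \ref{KG}, $\alpha_nq(t/n)\to2(K/t)^{1/\kappa}$, and $\alpha_nq(t/n)+\alpha_n\le Ct^{-1/\kappa}$ for $t<n$. The map $t\mapsto2(K/t)^{1/\kappa}$ sends Lebesgue measure to $\nu$, and $t\mapsto Ct^{-1/\kappa}$ sends it to a multiple of $\nu$. The claim follows by dominated convergence with respect to $P(d\w)\,dt$.
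\end{proof}

\section{A general method for proving weak quenched limits}\label{sec:gm}

The first lemma computes the limiting mean of a product of stationary factors. The variable $V_n$ plays the role of the boundary factor, and it may depend on the whole environment.

\begin{lem}\label{prod}
Let $U_n,V_n$ be complex functions of $\w$, bounded by $1$ in modulus and tending to $1$ in probability, with $U_n$ measurable with respect to $\F_0$. Suppose that
\[
 \Delta_n:=nE_P\bigl[U_n\cdot(V_n\circ\vartheta)-V_n\,\big|\,\F_{-1}\bigr]\longrightarrow\Delta\quad\text{in }L^1(P).
\]
Then $E_P\bigl[\prod_{k=0}^{n-1}U_n\circ\vartheta^k\bigr]\to\exp(E_P\Delta)$.
\end{lem}

\begin{proof}
Let $c=E_P\Delta$, $Y_k=\prod_{j=0}^{k-1}U_n\circ\vartheta^j$ and $z_k=E_P[Y_k\cdot(V_n\circ\vartheta^k)]$. All error terms below are uniform in $k$, as $n\to\infty$. We have $|z_k-E_PY_k|\le E_P|V_n-1|=o(1)$. Since $Y_k$ is $\F_{k-1}$-measurable and $|Y_k|\le1$,
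\[
 n(z_{k+1}-z_k)=E_P[Y_k\cdot(\Delta_n\circ\vartheta^k)]=E_P[Y_k\cdot(\Delta\circ\vartheta^k)]+o(1).
\]
Given $\e>0$, choose $\ell$ and a bounded mean zero function $\chi$ of $\w_{-\ell},\dots,\w_{-1}$ with $E_P|\Delta-c-\chi|\le\e$. The variable $Y_{(k-\ell)^+}$ is independent of $\chi\circ\vartheta^k$, and it is within $\ell E_P|U_n-1|$ of $Y_k$ in $L^1$. Hence
\[
 \bigl|E_P[Y_k\cdot(\Delta\circ\vartheta^k)]-cE_PY_k\bigr|\le\e+\|\chi\|_\infty\,\ell\,E_P|U_n-1|=\e+o(1).
\]
As $\e$ is arbitrary, $z_{k+1}=(1+c/n)z_k+o(1/n)$. Iterating from $z_0=1+o(1)$ gives $z_n\to e^c$, and so $E_PY_n\to e^c$.
\end{proof}

The second lemma is a method of moments for random measures. Let $\M^*$ be the set of $\mu\in\M_1$ that have mean zero and satisfy $\int e^{-sx}\mu(dx)<\infty$ for all $s>0$. For $\mu\in\M^*$ and $s>0$ define
\[
 G_\mu(s)=\Bigl(\int e^{-sx}\mu(dx)\Bigr)^{-1}.
\]
By Jensen's inequality, $0<G_\mu(s)\le1$. For Theorem \ref{main} the lemma is needed only with $S_n=S=0$.

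\begin{lem}\label{moments}
Let $\mu_n,\mu$ be random measures taking values in $\M^*$, and let $S_n,S$ be real random variables. Suppose that for all $\theta\in\R$, $m\ge0$ and $s_1,\dots,s_m>0$, not necessarily distinct,
\[
 \Ev\Bigl[e^{\ii\theta S_n}\prod_{j=1}^mG_{\mu_n}(s_j)\Bigr]\longrightarrow\Ev\Bigl[e^{\ii\theta S}\prod_{j=1}^mG_{\mu}(s_j)\Bigr].
\]
Then $(\mu_n,S_n)\Lra(\mu,S)$ in $\M_1\times\R$.
\end{lem}

\begin{proof}
We start with a known deterministic fact (cf.\ \cite{MRS}): if $\pi_n,\pi\in\M^*$ and $G_{\pi_n}(s)\to G_\pi(s)$ for all rational $s>0$, then $\pi_n\to\pi$ weakly. Indeed, by convexity the Laplace transforms converge at every $s>0$. So the moment generating functions of the probability measures $G_{\pi_n}(1)e^{-x}\pi_n(dx)$ converge on $(-1,1)$ to that of $G_\pi(1)e^{-x}\pi(dx)$. By the continuity theorem for moment generating functions \cite{Cur}, these measures converge weakly. Testing against $e^xf(x)$, with $f$ continuous and compactly supported, gives $\pi_n\to\pi$.

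Now define $\iota(\pi,y)=\bigl((G_\pi(s))_{s\in\Q_{>0}},y\bigr)\in[0,1]^{\Q_{>0}}\times\R$. The case $m=0$ shows that $(S_n)$ is tight, hence so is $\iota(\mu_n,S_n)$. Monomials in the coordinates of $[0,1]^{\Q_{>0}}$, multiplied by the functions $e^{\ii\theta y}$, determine a law on this space. Thus $\iota(\mu_n,S_n)\Lra\iota(\mu,S)$.

Let $\mathcal C\subset\M_1\times\R$ be closed, and let $\mathcal C'$ be the closure of $\iota(\mathcal C\cap(\M^*\times\R))$. By the first paragraph, $\iota^{-1}(\mathcal C')\subset\mathcal C$. Therefore
\[
 \limsup_n\Pv\bigl((\mu_n,S_n)\in\mathcal C\bigr)\le\limsup_n\Pv\bigl(\iota(\mu_n,S_n)\in\mathcal C'\bigr)\le\Pv\bigl(\iota(\mu,S)\in\mathcal C'\bigr)\le\Pv\bigl((\mu,S)\in\mathcal C\bigr),
\]
and the portmanteau theorem applies.
\end{proof}

\begin{rem}\label{wass}
In the first paragraph one may also test against the bounded function $e^x\max(-x,0)$. Since all means vanish, this gives $\int|x|\,d\pi_n\to\int|x|\,d\pi$, so that $\pi_n\to\pi$ in $W^1$. The lemma, and with it Theorem \ref{main}, therefore holds for that metric too.
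\end{rem}

\section{Analysis of the crossing times}\label{sec:cross}

Under $P_\w^k$ the walk makes $(T_{k+1}-1)/2$ steps to the left before it reaches $k+1$. By \eqref{mean} this number has mean $W_k$. For $\sigma>0$ let
\[
 \phi_k(\sigma)=E_\w^k\bigl[e^{-\sigma(T_{k+1}-1)/2}\bigr],\qquad U^\sigma=\frac{e^{-\sigma W_0}}{\phi_0(\sigma)}.
\]
The variable $U^\sigma$ is $\F_0$-measurable, lies in $(0,1]$ by Jensen's inequality, and tends to $1$ as $\sigma\to0$. Successive crossing times are independent under $P_\w$, so
\begin{equation}\label{Gprod}
 G_{\bar\mu_{n,\w}}(s)=\prod_{k=0}^{n-1}U^{s\alpha_n}\circ\vartheta^k.
\end{equation}

Define the $\F_{-1}$-measurable quantities $v=1-\phi_{-1}(\sigma)$ and $a=1-e^{-\sigma}\phi_{-1}(\sigma)$, and for $r\ge0$ put
\[
 A^\sigma(r)=(1+vr)e^{-\sigma Wr},\qquad B^\sigma(r)=(1+ar)e^{-\sigma(1+W)r}.
\]
Since $\phi_{-1}$ is the Laplace transform of a nonnegative variable with mean $W$,
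\begin{equation}\label{va}
 0\le v\le\sigma W,\qquad\lim_{\sigma\to0}v/\sigma=W,\qquad\lim_{\sigma\to0}a/\sigma=1+W.
\end{equation}
Our boundary factor is $A^\sigma(R)$. The next identity is the key to the proof.

\begin{lem}\label{ident}
Almost surely, $U^\sigma\cdot\bigl(A^\sigma(R)\circ\vartheta\bigr)=B^\sigma(R)$.
\end{lem}

\begin{proof}
Conditioning on the first step gives $\phi_0=\w_0+(1-\w_0)e^{-\sigma}\phi_{-1}\phi_0$. After division by $\w_0\phi_0$ this reads
\begin{equation}\label{riccati}
 1/\phi_0=1+\rho_0a.
\end{equation}
Consequently
\[
 \frac{1+(1-\phi_0)R_1}{\phi_0}=1+\rho_0a+\rho_0aR_1=1+aR.
\]
Multiply by $e^{-\sigma W_0(1+R_1)}$, which equals $e^{-\sigma(1+W)R}$ by \eqref{WR}.
\end{proof}

\begin{rem}\label{meaning}
The identity has a simple meaning, although we do not use it. Started at $0$, the walk jumps from $0$ to $-1$ a geometric number of times, with mean $R$. So $1/A^\sigma(R)$ is the quenched Laplace transform of the centered number of left steps ever made from sites $x\le-1$, and $1/B^\sigma(R)$ is the same for sites $x\le0$. Lemma \ref{ident} splits the latter steps into those made before and after $T_1$.
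\end{rem}

\begin{lem}\label{bounds}
For all $\sigma>0$ and $r\ge0$ we have $e^{-\sigma(1+W)r}\le B^\sigma(r)\le A^\sigma(r)\le1$ and
\[
 A^\sigma(r)-B^\sigma(r)\le\min\bigl\{\sigma r,\ \sigma^2(1+W)(1+r)^2\bigr\}.
\]
\end{lem}

\begin{proof}
The lower bound on $B^\sigma$ is clear, and $A^\sigma\le1$ because $v\le\sigma W$. From $a-v=(1-e^{-\sigma})(1-v)$ we get
\[
 v\le a\le v+\sigma\le\sigma(1+W),\qquad \sigma+v-a\le\sigma^2/2+\sigma v\le\sigma^2(1+W).
\]
The first chain shows that $e^{-\sigma r}\le B^\sigma(r)/A^\sigma(r)\le1$, whence $0\le A^\sigma(r)-B^\sigma(r)\le\sigma r$. Finally,
\begin{align*}
 A^\sigma(r)-B^\sigma(r)&\le(1+vr)-(1+ar)(1-\sigma r)\\
 &=(\sigma+v-a)r+\sigma ar^2\le\sigma^2(1+W)(r+r^2).\qedhere
\end{align*}
\end{proof}

\section{Weak quenched limits of hitting times -- quenched centering}\label{sec:q}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $m\ge0$ and $s_1,\dots,s_m>0$. Constants may depend on these. Define
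\begin{gather*}
 U_n=\prod_{j=1}^mU^{s_j\alpha_n},\qquad A_n(x)=\prod_{j=1}^mA^{s_j\alpha_n}(x/\alpha_n),\qquad B_n(x)=\prod_{j=1}^mB^{s_j\alpha_n}(x/\alpha_n),\\
 F(x)=\prod_{j=1}^m(1+s_jx)e^{-s_jx}.
\end{gather*}
Note that $0\le1-F(x)\le C\min(1,x^2)$, so $1-F$ is $\nu$-integrable. We apply Lemma \ref{prod} to $U_n$ and $V_n=A_n(\alpha_nR)$. Both lie in $(0,1]$ and tend to $1$ a.s. By Lemma \ref{ident},
\begin{equation}\label{onestep}
 U_n\cdot(V_n\circ\vartheta)-V_n=B_n(\alpha_nR)-A_n(\alpha_nR).
\end{equation}

We check the hypotheses of Lemma \ref{dct} for $g_n=B_n-A_n$. By \eqref{va},
\begin{equation}\label{ptwise}
 A_n(x_n)\to F(Wx),\qquad B_n(x_n)\to F((1+W)x)\qquad\text{whenever }x_n\to x.
\end{equation}
All factors of $A_n$ and $B_n$ lie in $[0,1]$, so $|B_n-A_n|$ is at most the sum of the differences of corresponding factors. With $y=x+\alpha_n$, Lemma \ref{bounds} gives
\begin{equation}\label{dom}
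 |B_n(x)-A_n(x)|\le C\min\{1,\ y,\ (1+W)y^2\}\le C(1+W)^\gamma\min(1,y)^{1+\gamma}.
\end{equation}
In the last step, for $y<1$, we used $\min(b,b')\le b^{1-\gamma}(b')^\gamma$. Lemma \ref{dct} and \eqref{onestep} now show that the hypothesis of Lemma \ref{prod} holds with
\[
 \Delta=\int\bigl[F((1+W)x)-F(Wx)\bigr]\nu(dx)=\bigl[(1+W)^\kappa-W^\kappa\bigr]\int(F-1)\,d\nu,
\]
where the second equality is the scaling property of $\nu$. By \eqref{Gprod}, Lemma \ref{prod} and the formula for the Laplace functional of a Poisson process with intensity measure $\eta\nu$,
\begin{equation}\label{momconv}
 E_P\Bigl[\prod_{j=1}^mG_{\bar\mu_{n,\w}}(s_j)\Bigr]\longrightarrow\exp\Bigl(\eta\int(F-1)\,d\nu\Bigr)=\Ev\Bigl[\prod_lF(\xi_l)\Bigr].
\end{equation}

It remains to recognize the right side. Given $N_{\lambda,\kappa}$, the partial sums $M_p=\sum_{l\le p}\xi_l(\tau_l-1)$ have mean zero and converge in $L^2$. The conditional mean of $e^{-sM_p}$ is $\prod_{l\le p}e^{s\xi_l}/(1+s\xi_l)$, which is at most $\exp(s^2\sum_l\xi_l^2/2)$. This bound at $2s$ gives uniform integrability of $e^{-sM_p}$. Hence $\bar H(N_{\lambda,\kappa})\in\M^*$ a.s., and
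\begin{equation}\label{Glim}
 G_{\bar H(N_{\lambda,\kappa})}(s)=\prod_l(1+s\xi_l)e^{-s\xi_l},\qquad\text{so that}\qquad\prod_{j=1}^mG_{\bar H(N_{\lambda,\kappa})}(s_j)=\prod_lF(\xi_l).
\end{equation}
The theorem follows from \eqref{momconv}, \eqref{Glim} and Lemma \ref{moments}.
\end{proof}

\section{Weak quenched limits of hitting times -- averaged centering}\label{sec:a}

The measures in Theorem \ref{mainA} are random translates of $\bar\mu_{n,\w}$. We therefore prove that $\bar\mu_{n,\w}$ converges jointly with the quenched mean, by inserting a Fourier factor in the preceding argument. Let
\[
 h(x)=\begin{cases}0&\kappa<1,\\ x\ind{x\le1}&\kappa=1,\\ x&\kappa>1,\end{cases}
 \qquad
 d=\begin{cases}\lambda E_P[(1+W)\log(1+W)-W\log W]&\kappa=1,\\ 0&\kappa\ne1.\end{cases}
\]
Here $0\log0=0$, and $d$ is finite because the integrand lies between $0$ and $1+\log(1+W)$. Put
\[
 \beta_n=E_P[h(\alpha_nR)],\qquad S_n=\alpha_n\sum_{k=0}^{n-1}W_k-n\beta_n+d.
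\]

For $0<\e\le1$ let $c(\e)=\eta\int_\e^\infty h\,d\nu$. This vanishes for $\kappa<1$ and agrees with the constant in Theorem \ref{mainA} otherwise. The variables
\[
 S^\e=\sum_l\xi_l\ind{\xi_l>\e}-c(\e)
\]
have an a.s.\ finite limit $S$ as $\e\to0^+$. For $\kappa<1$ this is because $\sum_l\xi_l<\infty$, and for $\kappa\ge1$ because $S^\e-S^1$ is an $L^2$-bounded martingale as $\e$ decreases.

\begin{lem}\label{joint}
$(\bar\mu_{n,\w},S_n)\Lra(\bar H(N_{\lambda,\kappa}),S)$ in $\M_1\times\R$.
\end{lem}

\begin{proof}
Keep the notation of Section \ref{sec:q} and fix $\theta\in\R$, on which constants may now also depend. Set
\begin{gather*}
 \tilde A_n(x)=A_n(x)e^{\ii\theta Wx},\qquad\tilde B_n(x)=B_n(x)e^{\ii\theta(1+W)x},\qquad\tilde F(x)=F(x)e^{\ii\theta x},\\
 \tilde U_n=U_ne^{\ii\theta(\alpha_nW_0-\beta_n)},\qquad\tilde V_n=\tilde A_n(\alpha_nR).
\end{gather*}
By Lemma \ref{bounds},
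\begin{equation}\label{near1}
 |\tilde A_n(x)-1|+|\tilde B_n(x)-1|\le C\min\{1,(1+W)x\}\le C(1+W)^\gamma\min(1,x)^\gamma.
\end{equation}
Also $\beta_n=O(\alpha_n^\gamma)$, since $h(x)\le x^\gamma$ if $\kappa\le1$ and $E_PR<\infty$ if $\kappa>1$. In particular $\tilde U_n$ and $\tilde V_n$ tend to $1$ a.s.

Let $g_n=\tilde B_n-\tilde A_n-\ii\theta h$. Lemma \ref{ident} and \eqref{WR} give $\tilde U_n\cdot(\tilde V_n\circ\vartheta)=e^{-\ii\theta\beta_n}\tilde B_n(\alpha_nR)$. Hence
\begin{align*}
 \tilde U_n\cdot(\tilde V_n\circ\vartheta)-\tilde V_n
 &=g_n(\alpha_nR)+\ii\theta\bigl(h(\alpha_nR)-\beta_n\bigr)\\
 &\quad+\bigl(e^{-\ii\theta\beta_n}-1+\ii\theta\beta_n\bigr)+\bigl(e^{-\ii\theta\beta_n}-1\bigr)\bigl(\tilde B_n(\alpha_nR)-1\bigr).
\end{align*}
The second term has conditional mean zero given $\F_{-1}$. By \eqref{near1} and the independence of $W$ and $R$, the last two terms have $L^1$ norm $O(\alpha_n^{2\gamma})$. This is $o(1/n)$ because $2\gamma>\kappa$. To bound the first term, write
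\[
 g_n(x)=\bigl(B_n(x)-A_n(x)\bigr)e^{\ii\theta(1+W)x}+\bigl(\tilde A_n(x)-1\bigr)\bigl(e^{\ii\theta x}-1\bigr)+\bigl(e^{\ii\theta x}-1-\ii\theta h(x)\bigr).
\]
By \eqref{dom} and \eqref{near1}, the first two summands are at most $C(1+W)^\gamma\min(1,x+\alpha_n)^{1+\gamma}$ in modulus. The third is bounded by a multiple of $\min(1,x)$, $\min(1,x^2)$ or $\min(x,x^2)$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. In each case the bound is nondecreasing and $\nu$-integrable. By \eqref{ptwise} and Lemma \ref{dct}, the pair $\tilde U_n,\tilde V_n$ satisfies the hypothesis of Lemma \ref{prod} with
\[
 \Delta=\int\bigl[\tilde F((1+W)x)-\tilde F(Wx)-\ii\theta h(x)\bigr]\nu(dx).
\]

Let $J=\int(\tilde F-1-\ii\theta h)\,d\nu$. If $\kappa\neq1$ then $h$ is linear, while if $\kappa=1$ then $\eta=1$ and $\nu(dx)=\lambda x^{-2}dx$. So for $b\ge0$ a change of variables gives
\[
 \int\bigl[\tilde F(bx)-1-\ii\theta b\,h(x)\bigr]\nu(dx)=b^\kappa J-\ind{\kappa=1}\,\ii\theta\lambda\,b\log b.
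\]
Taking the difference between $b=1+W$ and $b=W$, we find $E_P\Delta=\eta J-\ii\theta d$. Lemma \ref{prod} and \eqref{Gprod} then yield
\[
 E_P\Bigl[e^{\ii\theta S_n}\prod_{j=1}^mG_{\bar\mu_{n,\w}}(s_j)\Bigr]\longrightarrow e^{\eta J}.
\]
On the other hand, the exponential formula for Poisson processes gives
\[
 \Ev\Bigl[e^{\ii\theta S^\e}\prod_{l:\,\xi_l>\e}F(\xi_l)\Bigr]=\exp\Bigl(\eta\int_\e^\infty(\tilde F-1-\ii\theta h)\,d\nu\Bigr).
\]
Letting $\e\to0^+$ shows that $e^{\eta J}=\Ev[e^{\ii\theta S}\prod_lF(\xi_l)]$. Now apply \eqref{Glim} and Lemma \ref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
By \eqref{mean}, $\alpha_n\sum_{k=0}^{n-1}W_k=(E_\w T_n-n)/n^{1/\kappa}$. Thus $S_n$ has the following form.
\begin{enumerate}
\item If $\kappa<1$, then $S_n=E_\w T_n/n^{1/\kappa}-n^{1-1/\kappa}$, and the last term tends to zero.
\item If $\kappa=1$, then $S_n=(E_\w T_n-nD(n))/n$ with $D(n)=1-d+2E_P[R\ind{R\le n/2}]$. Theorem \ref{KG} gives $D(n)\sim2K\log n=\lambda\log n$.
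\item If $\kappa>1$, then $1+2E_PR=(1+E_P\rho_0)/(1-E_P\rho_0)=1/\vp$, so $S_n=(E_\w T_n-n/\vp)/n^{1/\kappa}$.
\end{enumerate}
In each case the quenched law in the theorem is $\bar\mu_{n,\w}*\delta_{S_n+o(1)}$, with a deterministic $o(1)$. The map $(\mu,y)\mapsto\mu*\delta_y$ is continuous, so by Lemma \ref{joint} this law converges in distribution to $\bar H(N_{\lambda,\kappa})*\delta_S$.

Finally, $H_\e(N_{\lambda,\kappa})*\delta_{-c(\e)}$ is the conditional law given $N_{\lambda,\kappa}$ of $\sum_l\xi_l(\tau_l-1)\ind{\xi_l>\e}+S^\e$. It therefore converges a.s.\ to $\bar H(N_{\lambda,\kappa})*\delta_S$ as $\e\to0^+$. When $\kappa<1$ we have $S=\sum_l\xi_l$, and this limit is $H(N_{\lambda,\kappa})$.
\end{proof}

\end{document}
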